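\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of modified scattering for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ionescu, Pausader, Wang and Widmayer on small solutions of the three-dimensional Vlasov-Poisson system. It consists of one linear energy estimate and one interpolation lemma, used twice. It also gives the sharp growth rate of the energy.
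\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Vlasov-Poisson system}

A collisionless gas with Coulomb or Newton interaction is described by a density $f(x,v,t)\ge0$ on $\R^3_x\times\R^3_v$. Following \cite{IPWW}, we write $f=\mu^2$ with $\mu$ real, and study
\begin{equation}\label{VP}
(\partial_t+v\cdot\nabla_x)\mu-q\nabla_x\phi\cdot\nabla_v\mu=0,\qquad -\Delta_x\phi=\rho:=\int_{\R^3}\mu^2\,dv,\qquad \mu(t=0)=\mu_0,
\end{equation}
where $q=\pm1$, $t\geq0$, and $\phi$ is the Newtonian potential of $\rho$.

Global existence for large data with enough decay in $v$ is due to \cite{LP,Pf}. Small solutions decay like free ones \cite{BD,HRV,Sm}, but they scatter only after a logarithmic correction of the trajectories \cite{CK}. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} made the correction explicit, for data with three derivatives and one spatial moment in $L^2$. Other proofs and refinements, under different assumptions, are in \cite{Bi,BV,FOPW,Pa}; see \cite{Ca,HX} for the coupling with a Hartree equation. The purpose of this note is to derive the theorem of \cite{IPWW}, with its original assumptions, from elementary Sobolev inequalities.

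\subsection{Main result}

Let $\gamma(x,v,t):=\mu(x+tv,v,t)$ be the profile of $\mu$ along free streaming.

\begin{theorem}\label{Main}
There is $\eps^\ast>0$ with the following property. If
\begin{equation}\label{Data}
\EE(\mu_0):=\norm{x\mu_0}_{L^2_{x,v}}+\norm{\mu_0}_{H^3_{x,v}}\le\eps_0\le\eps^\ast,
\end{equation}
then \eqref{VP} has a unique solution $\mu\in C([0,\infty);L^2_{x,v})\cap L^\infty_{loc}([0,\infty);H^3_{x,v})$, which is classical when $\mu_0$ is smooth. For all $t\ge0$,
\begin{equation}\label{Bounds}
\norm{\gamma(t)}_{L^\infty_vL^2_x}+\norm{\gamma(t)}_{L^2_vH^3_x}\lesssim\eps_0,\qquad \EE(\gamma(t))\lesssim\eps_0\ln^3(e+t).
\end{equation}
The scattering mass $m_t(v):=\norm{\mu(\cdot,v,t)}_{L^2_x}^2$ converges uniformly to some $m_\infty\in L^1\cap L^\infty$ as $t\to\infty$. With
\begin{equation}\label{DefE}
\tE(v):=\nabla(-\Delta)^{-1}m_\infty(v)=\frac1{4\pi}\int_{\R^3}\frac{\zeta}{|\zeta|^3}\,m_\infty(v+\zeta)\,d\zeta,
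\end{equation}
there is a function $\gamma_\infty$ such that
\begin{equation}\label{Scat}
\mu(x+tv+q\ln(t)\tE(v),v,t)\to\gamma_\infty(x,v)\qquad\text{in }H^s_{x,v}\text{ for every }s<3.
\end{equation}
In particular, the convergence holds in $L^\infty_vL^2_x\cap H^1_{x,v}$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item This is \cite[Theorem 1.1]{IPWW}, with two improvements. There, the bound on $\EE(\gamma(t))$ for large $t$ has an extra factor $(\ln\ln t)^6$, and the convergence is in $L^\infty_vL^2_x\cap H^1_{x,v}$. The rate $\ln^3t$ is attained by every nonzero solution; see Remark \ref{Sharp}.

\item The field \eqref{DefE} is the one defined in \cite[Section 1.3]{IPWW}. The formula displayed in Theorem 1.1 of the arXiv version of that paper equals $-4\pi\tE$. This is a misprint in the normalization: by Remark \ref{Sharp}, no other multiple of $\tE$ is possible in \eqref{Scat}.

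\item The later proofs cited above do not cover \eqref{Data}, which allows unbounded data and involves no velocity moment. For instance, the short argument of \cite{FOPW} needs Lipschitz data with pointwise decay. Convergence in the norm of the data is proved in \cite{Bi}, with weights of order at least seven in both $x$ and $v$.
\end{enumerate}
\end{remark}

\subsection{Method}

For $t\ge1$, consider the rescaled density $n(y,t)=t^3\rho(ty,t)$. The whole argument closes around the single bound
\begin{equation}\label{Key}
\sup_t\norm{n(t)}_{H^2}\lesssim\eps_0^2.
\end{equation}
Since the Poisson equation gains a derivative, \eqref{Key} is all that the $H^3$ energy estimate requires. That estimate is then linear and triangular, and each $v$-derivative of $\gamma$ costs one factor $\ln t$.

In return, the energy estimate controls $n$ in $H^3$. This bound loses logarithms, but it has one derivative more than \eqref{Key}. On the other hand, the continuity equation gives $\partial_tn=O(t^{-2}\ln t)$ in $H^{-3}$. Interpolation trades the spare derivative for the logarithms, shows that $n$ converges in $H^2$, and recovers \eqref{Key}. The same interpolation, applied to the left side of \eqref{Scat}, gives modified scattering and the $L^\infty_vL^2_x$ bound.

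In \cite{IPWW}, the $L^\infty_vL^2_x$ norms of $\gamma$ and $\nabla_x\gamma$ are propagated first, and then used in quartic estimates based on dyadic decompositions of the Coulomb kernel and of the velocity frequency. These steps are not needed here. Nor is a separate local theory, since the estimates apply directly to a global iteration.

Several ingredients come from earlier work. The unknowns $\gamma$ and $m_t$, the corrected profile and the change of variables in Lemma \ref{Disp} are from \cite{IPWW}. Flynn, Ouyang, Pausader and Widmayer \cite{FOPW}, whose approach is the closest to ours, work in the variable $x/t$, obtain convergence of the field from the continuity equation, and use the triangular structure for first derivatives in $L^\infty$. Bigorgne \cite{Bi} observes that lower order bounds and elliptic regularity give logarithmic growth at top order. Playing slow growth in a strong norm against decay in a weak one is a familiar device for dispersive equations, see e.g.\ \cite{KP}. What we add is the observation that this device, applied to $n$, closes the estimates by itself.

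Section \ref{Prelim} contains two elementary lemmas. We construct the solution in Section \ref{NAI} and find its asymptotics in Section \ref{NAII}.

\section{Notations and preliminary estimates}\label{Prelim}

Norms are taken at fixed time, on $\R^6$ for functions of $(x,v)$ and on $\R^3$ for densities and fields. We set
\[
\tau:=\max\{1,t\},\qquad L:=\ln(e+t),\qquad w:=\frac{x+tv}{\tau}.
\]
For a function $h(x,v)$ and a vector field $F(y,t)$, $y\in\R^3$, define
\[
n_{[h]}(y,t):=\tau^3\int_{\R^3}h^2(\tau y-tv,v)\,dv,\qquad \LL_F:=\partial_t-q\tau^{-2}F(w,t)\cdot(\nabla_v-t\nabla_x).
\]
Since $n_{[\gamma]}(y,t)=\tau^3\rho(\tau y,t)$, the system \eqref{VP} is equivalent to
\begin{equation}\label{VPNew}
\LL_F\gamma=0,\qquad F=\nabla(-\Delta)^{-1}n_{[\gamma]},\qquad\gamma(0)=\mu_0.
\end{equation}

The operator $\nabla_v-t\nabla_x$ annihilates functions of $w$. Hence the vector field in $\LL_F$ is divergence free for any $F$, and
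\begin{equation}\label{Transport}
\norm{u(t)}_{L^2}\le\norm{u(0)}_{L^2}+\int_0^t\norm{\LL_Fu(r)}_{L^2}\,dr
\end{equation}
whenever $F$, $u$ and $\partial_tu$ are bounded on $[0,t]$ in $W^{1,\infty}$, $H^1$ and $L^2$ respectively.

If $F=\nabla(-\Delta)^{-1}n$, then $\norm{\nabla F}_{H^k}=\norm{n}_{H^k}$ by Plancherel's theorem. The embeddings $\dot H^1\subset L^6$ and $H^2\subset W^{1,6}\subset L^\infty$ on $\R^3$ then give
\begin{equation}\label{Elliptic}
\norm{F}_{L^6}\lesssim\norm{n}_{L^2},\qquad\norm{F}_{W^{1,\infty}}+\norm{\nabla F}_{H^2}\lesssim\norm{n}_{H^2}.
\end{equation}
H\"older's inequality, with exponents $(\infty,2)$, $(6,3)$ and $(2,\infty)$, similarly gives
\begin{equation}\label{Product}
\norm{\partial^\alpha G\cdot g}_{L^2(\R^3)}\lesssim\norm{G}_{H^2(\R^3)}\norm{g}_{H^{|\alpha|}(\R^3)},\qquad|\alpha|\le2.
\end{equation}

\subsection{Dispersive estimates}

The dispersion is contained in the scaling of $n_{[h]}$, so it suffices to have bounds that are uniform in time.

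\begin{lemma}\label{Disp}
For all $t\ge0$, $k\in\{2,3\}$ and $|\alpha|\le2$,
\begin{align}
\norm{n_{[h]}}_{H^k}&\lesssim\norm{h}_{H^k}^2,&\norm{n_{[h]}-n_{[h']}}_{L^2}&\lesssim\norm{h+h'}_{H^2}\norm{h-h'}_{L^2},\label{Density}\\
\norm{(\partial^\alpha G)(w)\,h}_{L^2}&\lesssim\norm{G}_{H^2}\norm{h}_{H^{|\alpha|}},&\norm{G(w)\,h}_{L^2}&\lesssim\norm{G}_{L^6}\norm{h}_{H^1}.\label{Slice}
\end{align}
For $t\ge1$, the norms $H^j_{x,v}$ on the right sides may be replaced by $L^2_xH^j_v$.
\end{lemma}

\begin{proof}
For $t\ge1$, a change of variables gives
\begin{equation}\label{Formula}
n_{[h]}(y,t)=\int_{\R^3}h^2\Big(x,y-\frac xt\Big)\,dx,\qquad w=v+\frac xt.
\end{equation}
At fixed $x$, the variables $v$ and $w$ differ by a translation. So \eqref{Density} follows from Minkowski's inequality in $x$, the algebra property of $H^k(\R^3_v)$ and the embedding $H^2(\R^3_v)\subset L^\infty$. For \eqref{Slice}, apply \eqref{Product} or $H^1(\R^3_v)\subset L^3$ at fixed $x$, and take the $L^2_x$ norm. For $t\le1$ we have $n_{[h]}=\int h^2(y-tv,v)\,dv$ and $w=x+tv$, and the same argument applies with $x$ and $v$ exchanged.
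\end{proof}

\subsection{Interpolation in time}

\begin{lemma}\label{Interp}
Let $A,\theta>0$, and suppose that $u\in C^1([1,\infty);H^{-3}(\R^d))$ satisfies
\[
\norm{u(t)}_{H^3}\lesssim AL^6,\qquad\norm{\partial_tu(t)}_{H^{-3}}\lesssim At^{-1-\theta}.
\]
Then for $0\le s<3$,
\[
\norm{u(t')-u(t)}_{H^s}\lesssim_{s,\theta}At^{-\theta(3-s)/7},\qquad1\le t\le t'.
\]
In particular, $u(t)$ converges in $H^s$ as $t\to\infty$.
\end{lemma}

\begin{proof}
If $t'\le2t$, the difference $g=u(t')-u(t)$ is $O(At^{-\theta})$ in $H^{-3}$ and $O(AL^6)$ in $H^3$. Therefore
\[
\norm{g}_{H^s}\le\norm{g}_{H^{-3}}^{(3-s)/6}\norm{g}_{H^3}^{(3+s)/6}\lesssim At^{-\theta(3-s)/6}L^6\lesssim_{s,\theta}At^{-\theta(3-s)/7}.
\]
For general $t'$, sum this bound over the intervals $[2^jt,2^{j+1}t]\cap[t,t']$, $j\ge0$.
\end{proof}

\section{Nonlinear analysis I: global existence}\label{NAI}

Call a vector field $F$ \emph{admissible} if it is continuous in $t\ge0$ with values in $C^k_b(\R^3)$ for every $k$, and
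\begin{equation}\label{Admissible}
\norm{F(t)}_{L^\infty}+\norm{\nabla F(t)}_{H^2}\le1,\qquad t\ge0.
\end{equation}
For such $F$ and data in $C_c^\infty(\R^6)$, the method of characteristics solves $\LL_F\gamma=0$ globally. The solution is smooth in $(x,v)$ and has bounded support on bounded time intervals, which justifies the computations below. The main estimate concerns this linear problem and requires no smallness of the data.

\begin{proposition}\label{Linear}
Let $F$ be admissible and let $\LL_F\gamma=0$, with $\gamma(0)\in C^\infty_c$ and $\EE(\gamma(0))\le\eps$. Then, with absolute constants,
\begin{equation}\label{Energy}
\norm{\partial_x^\alpha\partial_v^\beta\gamma(t)}_{L^2}\lesssim\eps L^{|\beta|}\quad\text{for }|\alpha|+|\beta|\le3,\qquad\norm{x\gamma(t)}_{L^2}\lesssim\eps L,
\end{equation}
and $n=n_{[\gamma]}$ satisfies
\begin{equation}\label{DensityBound}
\sup_{t\ge0}\norm{n(t)}_{H^2}\lesssim\eps^2,\qquad\norm{n(t')-n(t)}_{H^2}\lesssim\eps^2t^{-1/14}\quad\text{for }1\le t\le t'.
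\end{equation}
\end{proposition}

We prove \eqref{Energy} in Subsection \ref{SubEnergy} and \eqref{DensityBound} in Subsection \ref{SubDensity}. The solution of \eqref{VPNew} is then constructed in Subsection \ref{SubIteration}.

\subsection{Energy estimates}\label{SubEnergy}

Let $A_{-1}:=0$ and
\[
A_k(t):=\sum_{|\alpha|+|\beta|\le3,\ |\beta|\le k}\norm{\partial_x^\alpha\partial_v^\beta\gamma(t)}_{L^2},\qquad0\le k\le3.
\]
By Leibniz's rule, $\LL_F\partial_x^\alpha\partial_v^\beta\gamma$ is a linear combination, with constant coefficients, of the terms
\begin{equation}\label{Commutator}
\tau^{-2-|\alpha'|}\,(t/\tau)^{|\beta'|}\,(\partial^{\alpha'+\beta'}F)(w)\cdot(\nabla_v-t\nabla_x)\,\partial_x^{\alpha-\alpha'}\partial_v^{\beta-\beta'}\gamma,
\end{equation}
where $\alpha'\le\alpha$, $\beta'\le\beta$ and $j:=|\alpha'|+|\beta'|\ge1$. We apply the first bound in \eqref{Slice}, with $G$ an entry of $\nabla F$. This costs $j-1$ derivatives, so the total number of derivatives on $\gamma$ is at most
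\[
1+(|\alpha|+|\beta|-j)+(j-1)\le3.
\]
Hence \eqref{Commutator} is $O(\tau^{-2}A_3)$ in $L^2$, except for the part containing $t\nabla_x$ when $t\ge1$ and $\alpha'=0$. In that case $j=|\beta'|$, and the $j-1$ extra derivatives are in $v$. So this part is bounded by
\[
t^{-1}\norm{\nabla_x\partial_x^\alpha\partial_v^{\beta-\beta'}\gamma}_{L^2_xH^{|\beta'|-1}_v}\lesssim t^{-1}A_{|\beta|-1}.
\]
Now \eqref{Transport} gives the triangular system
\[
A_k(t)\lesssim R(t)+\int_0^t\frac{A_{k-1}(r)}{\tau(r)}\,dr,\qquad R(t):=\eps+\int_0^t\frac{A_3(r)}{\tau(r)^2}\,dr.
\]
Since $R$ and $L$ are nondecreasing and $\int_0^t\tau^{-1}dr\lesssim L$, induction on $k$ yields $A_k\lesssim L^kR$. In particular
\[
R'=\tau^{-2}A_3\lesssim\tau^{-2}L^3R.
\]
As $\tau^{-2}L^3$ is integrable, Gr\"onwall's lemma gives $R\lesssim\eps$, and thus $A_k\lesssim\eps L^k$.

Finally, $\LL_F(x\gamma)=qt\tau^{-2}F(w)\gamma$ is $O(\eps\tau^{-1})$ in $L^2$. One more use of \eqref{Transport} completes the proof of \eqref{Energy}.

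\subsection{Control of the density}\label{SubDensity}

By \eqref{Density} and \eqref{Energy},
\begin{equation}\label{High}
\norm{n(t)}_{H^3}\lesssim\eps^2L^6.
\end{equation}
This gives the first bound in \eqref{DensityBound} for $t\le1$. For $t\ge1$, \eqref{Formula} shows that
\begin{equation}\label{Fourier}
\widehat n(\xi,t)=\iint e^{-i\xi\cdot w}\gamma^2\,dxdv.
\end{equation}
We differentiate in time. The term $\partial_t(\gamma^2)=qt^{-2}F(w)\cdot(\nabla_v-t\nabla_x)\gamma^2$ integrates to zero against any function of $w$, and $\partial_tw=-x/t^2$. Thus
\[
|\partial_t\widehat n(\xi,t)|=t^{-2}\Big|\iint(\xi\cdot x)\,e^{-i\xi\cdot w}\gamma^2\,dxdv\Big|\le t^{-2}|\xi|\,\norm{x\gamma}_{L^2}\norm{\gamma}_{L^2}\lesssim\eps^2t^{-3/2}|\xi|.
\]
Since $|\xi|\langle\xi\rangle^{-3}\in L^2(\R^3)$, we obtain $\norm{\partial_tn}_{H^{-3}}\lesssim\eps^2t^{-3/2}$. In view of \eqref{High}, Lemma \ref{Interp} applies with $\theta=1/2$ and $s=2$, and gives the second bound in \eqref{DensityBound}. The first one follows by comparing $n(t)$ with $n(1)$. This proves Proposition \ref{Linear}.\qed

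\subsection{Construction of the solution}\label{SubIteration}

We begin with a difference estimate. Suppose that $h,h',\gamma,\gamma'$ are bounded in $H^2$ on $[0,T]$, and that $\LL_F\gamma=\LL_{F'}\gamma'=0$, where $F$ and $F'$ are the fields generated by $n_{[h]}$ and $n_{[h']}$. Then
\[
\LL_F(\gamma-\gamma')=q\tau^{-2}(F-F')(w)\cdot(\nabla_v-t\nabla_x)\gamma'.
\]
By \eqref{Slice}, \eqref{Elliptic} and \eqref{Density}, the $L^2$ norm of the right side is
\[
\lesssim\norm{F-F'}_{L^6}\norm{\gamma'}_{H^2}\lesssim\norm{\gamma'}_{H^2}\norm{h+h'}_{H^2}\norm{h-h'}_{L^2}.
\]
So \eqref{Transport} gives, for $t\le T$ and with $K>0$ depending only on the $H^2$ bounds,
\begin{equation}\label{Difference}
\norm{(\gamma-\gamma')(t)}_{L^2}\le\norm{(\gamma-\gamma')(0)}_{L^2}+K\int_0^t\norm{(h-h')(r)}_{L^2}\,dr.
\end{equation}
Taking $h=\gamma$ and $h'=\gamma'$ proves the uniqueness in Theorem \ref{Main}.

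For existence, choose $\mu_0^k\in C_c^\infty$ with $\EE(\mu_0^k)\le2\eps_0$ and $\norm{\mu_0^k-\mu_0}_{L^2}\le2^{-k}$. Starting from $\gamma^0=0$, define
\[
F^k:=\nabla(-\Delta)^{-1}n_{[\gamma^k]},\qquad\LL_{F^k}\gamma^{k+1}=0,\qquad\gamma^{k+1}(0)=\mu_0^{k+1}.
\]
If $F^k$ is admissible, then $n_{[\gamma^{k+1}]}$ is continuous in time with values in every Sobolev space. By \eqref{DensityBound} and \eqref{Elliptic}, the left side of \eqref{Admissible} for $F^{k+1}$ is at most $C\eps_0^2$. We fix $\eps^\ast$ so that $C(\eps^\ast)^2\le1$; this is the only use of smallness. Then every $F^k$ is admissible, and every $\gamma^k$ satisfies \eqref{Energy} and \eqref{DensityBound} with $\eps=2\eps_0$.

Fix $T$ and let $d_k:=\sup_{t\le T}e^{-2Kt}\norm{(\gamma^{k+1}-\gamma^k)(t)}_{L^2}$. By \eqref{Difference},
\[
d_k\le2^{1-k}+\tfrac12d_{k-1},\qquad k\geq 1,
\]
so $\sum_kd_k<\infty$. Hence $\gamma^k\to\gamma$ in $C([0,T];L^2)$ for every $T$, and $n_{[\gamma^k]}\to n_{[\gamma]}$ in $C([0,T];L^2)$ by \eqref{Density}. Both sequences are bounded in $H^3$ on $[0,T]$, so they converge in $C([0,T];H^2)$. By \eqref{Elliptic}, $F^k$ converges in $C([0,T];C^1_b)$ to the field $F$ generated by $n_{[\gamma]}$.

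It follows that $\gamma\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$ solves \eqref{VPNew}. It is transported by a $C^1$ flow, so it is a classical solution when $\mu_0$ is smooth. By weak lower semicontinuity of the norms, \eqref{Admissible}, \eqref{Energy} and \eqref{DensityBound} hold in the limit. This gives all of \eqref{Bounds} except the $L^\infty_vL^2_x$ bound for $t\geq1$, which we obtain next.

\section{Nonlinear analysis II: modified scattering}\label{NAII}

Let $\gamma$ be the solution just constructed, and let $t\ge1$. By \eqref{DensityBound}, $n=n_{[\gamma]}$ has a limit $n_\infty$ in $H^2$. For now we set $\tE:=\nabla(-\Delta)^{-1}n_\infty$; we will check at the end that $n_\infty=m_\infty$. By \eqref{Elliptic} and \eqref{DensityBound},
\begin{equation}\label{FieldLimit}
\norm{\tE}_{W^{1,\infty}}+\norm{\nabla\tE}_{H^2}\lesssim1,\qquad\norm{F(t)-\tE}_{L^\infty}\lesssim t^{-1/14}.
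\end{equation}
The left side of \eqref{Scat} is
\[
\sigma(t):=\gamma(t)\circ S_t,\qquad S_t(x,v):=(x+q\ln(t)\tE(v),v).
\]

\begin{proposition}\label{Convergence}
We have $\norm{\sigma(t)}_{H^2}\lesssim\eps_0$ for $t\ge1$, and $\sigma(t)$ converges to a limit $\gamma_\infty$ in $H^s$ for every $s<3$.
\end{proposition}

\begin{proof}
We verify the two hypotheses of Lemma \ref{Interp}. The shear $S_t$ preserves Lebesgue measure, and
\begin{equation}\label{Chain}
\nabla_x(u\circ S_t)=(\nabla_xu)\circ S_t,\qquad\partial_{v_j}(u\circ S_t)=(\partial_{v_j}u)\circ S_t+q\ln(t)\,\partial_j\tE(v)\cdot(\nabla_xu)\circ S_t.
\end{equation}
By Leibniz's rule and \eqref{Product} at fixed $x$, multiplication by $\partial_j\tE(v)$ is bounded on $H^k_{x,v}$ for $0\le k\le2$. Induction on $k$ thus gives $\norm{u\circ S_t}_{H^k}\lesssim L^k\norm{u}_{H^k}$ for $0\le k\le3$. With \eqref{Energy}, this yields
\[
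\norm{\sigma(t)}_{H^3}\lesssim\eps_0L^6.
\]

Next, $\sigma\in C^1([1,\infty);L^2)$, because $\gamma\in C_tH^1\cap C^1_tL^2$ and $\tE$ is bounded. Writing \eqref{VPNew} in divergence form and using the first identity in \eqref{Chain}, we find
\[
\partial_t\sigma=\frac qt\Div_x\big[(D\gamma)\circ S_t\big]+\frac q{t^2}\big[\Div_v(F(w)\gamma)\big]\circ S_t,\qquad D:=\tE(v)-F\Big(v+\frac xt,t\Big).
\]
Since $F$ is bounded in $W^{1,\infty}$, \eqref{FieldLimit} gives $|D|\lesssim t^{-1/14}+|x|/t$. Hence, by \eqref{Energy},
\[
\norm{\partial_t\sigma}_{H^{-1}}\lesssim t^{-15/14}\norm{\gamma}_{L^2}+t^{-2}\big(\norm{x\gamma}_{L^2}+\norm{\gamma}_{H^1}\big)\lesssim\eps_0t^{-15/14}.
\]
Lemma \ref{Interp} now gives the convergence, as well as $\norm{\sigma(t)-\sigma(1)}_{H^2}\lesssim\eps_0$. Since $\sigma(1)=\gamma(1)$, the $H^2$ bound follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
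Sobolev embedding in $v$ gives
\[
\norm{u}_{L^\infty_vL^2_x}\le\norm{u}_{L^2_xL^\infty_v}\lesssim\norm{u}_{H^2}.
\]
So $\sigma(t)\to\gamma_\infty$ also in $L^\infty_vL^2_x$. At fixed $v$, the functions $\mu$, $\gamma$ and $\sigma$ are translates of each other in $x$, whence
\[
m_t(v)=\norm{\gamma(\cdot,v,t)}_{L^2_x}^2=\norm{\sigma(\cdot,v,t)}_{L^2_x}^2.
\]
Proposition \ref{Convergence} for $t\ge1$, and \eqref{Energy} for $t\le1$, now give $\norm{\gamma(t)}_{L^\infty_vL^2_x}\lesssim\eps_0$. Moreover, $m_t$ converges in $L^1\cap L^\infty$ to $m_\infty(v)=\norm{\gamma_\infty(\cdot,v)}_{L^2_x}^2$. Finally, by \eqref{Fourier},
\[
|\widehat n(\xi,t)-\widehat{m_t}(\xi)|\le\iint|e^{-i\xi\cdot x/t}-1|\,\gamma^2\,dxdv\lesssim\eps_0^2\,t^{-1}L\,|\xi|.
\]
Thus $n(t)-m_t\to0$ in $H^{-3}$. So $n_\infty=m_\infty$, and $\tE$ is the field \eqref{DefE}.
\end{proof}

\begin{remark}[Sharpness]\label{Sharp}
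Assume $\mu_0\neq0$. Then $m_\infty=-\Div\tE$ has integral $\norm{\mu_0}_{L^2}^2>0$.

\emph{The rate $\ln^3t$ is attained.} By \eqref{Chain} and \eqref{Scat},
\[
\frac{\norm{\partial_{v_j}\gamma(t)}_{L^2}}{\ln t}\to\norm{\partial_j\tE\cdot\nabla_x\gamma_\infty}_{L^2}.
\]
Where $m_\infty(v)>0$, some vector $\partial_j\tE(v)$ is nonzero, and the nonzero $L^2$ function $\gamma_\infty(\cdot,v)$ cannot be constant in that direction. So one of these limits is positive. Since $\norm{\nabla_v\gamma}_{L^2}^3\lesssim\norm{\mu_0}_{L^2}^2\norm{\gamma}_{H^3}$, we get $\liminf_{t\to\infty}\EE(\gamma(t))/\ln^3t>0$.

\emph{The constant in \eqref{DefE} is forced.} If $\tE$ is replaced by $c\tE$ with $c\ne1$, the left side of \eqref{Scat} becomes $\gamma_\infty(x+(c-1)q\ln(t)\tE(v),v)+o_{L^2}(1)$. On the set where $\tE(v)\neq0$, this tends weakly to zero. Its norm on that set tends to $\norm{\mu_0}_{L^2}$, because $\Div\tE=0$ almost everywhere on $\{\tE=0\}$. So it has no limit in $L^2$.
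\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} C.~Bardos and P.~Degond, \emph{Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 101--118.

\bibitem{Bi} L.~Bigorgne, \emph{Homeomorphic modified wave operators for the Vlasov-Poisson system}, arXiv:2606.06488.

\bibitem{BV} L.~Bigorgne and R.~Velozo Ruiz, \emph{Late-time asymptotics of small data solutions for the Vlasov-Poisson system}, Nonlinearity \textbf{39} (2026); arXiv:2404.05812.

\bibitem{Ca} K.~Cavanagh, \emph{Modified scattering for semiclassical Bose-Fermi mixtures}, arXiv:2609.06143.

\bibitem{CK} S.-H.~Choi and S.~Kwon, \emph{Modified scattering for the Vlasov-Poisson system}, Nonlinearity \textbf{29} (2016), 2755--2774.

\bibitem{FOPW} P.~Flynn, Z.~Ouyang, B.~Pausader and K.~Widmayer, \emph{Scattering map for the Vlasov-Poisson system}, Peking Math. J. \textbf{6} (2023), 365--392; arXiv:2101.01390.

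\bibitem{HX} W.~Huang and M.~Xie, \emph{Long-time dynamics of Vlasov-Hartree systems across the Coulomb threshold}, arXiv:2608.04402.

\bibitem{HRV} H.~J.~Hwang, A.~Rendall and J.~J.~L.~Vel\'azquez, \emph{Optimal gradient estimates and asymptotic behaviour for the Vlasov-Poisson system with small initial data}, Arch. Ration. Mech. Anal. \textbf{200} (2011), 313--360.

\bibitem{IPWW} A.~D.~Ionescu, B.~Pausader, X.~Wang and K.~Widmayer, \emph{On the asymptotic behavior of solutions to the Vlasov-Poisson system}, Int. Math. Res. Not. IMRN (2022), no.~12, 8865--8889. Numbering refers to arXiv:2005.03617v1.

\bibitem{KP} J.~Kato and F.~Pusateri, \emph{A new proof of long-range scattering for critical nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{24} (2011), 923--940.

\bibitem{LP} P.-L.~Lions and B.~Perthame, \emph{Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system}, Invent. Math. \textbf{105} (1991), 415--430.

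\bibitem{Pa} S.~Pankavich, \emph{Asymptotic dynamics of dispersive, collisionless plasmas}, Comm. Math. Phys. \textbf{391} (2022), 455--493; arXiv:2106.06912.

\bibitem{Pf} K.~Pfaffelmoser, \emph{Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data}, J. Differential Equations \textbf{95} (1992), 281--303.

\bibitem{Sm} J.~Smulevici, \emph{Small data solutions of the Vlasov-Poisson system and the vector field method}, Ann. PDE \textbf{2} (2016), Art.~11.

\end{thebibliography}

\end{document}
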